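\documentclass[11pt]{article}
\usepackage{algorithm,algpseudocode,amsmath,amssymb,amsthm,fullpage,enumitem}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\P{\mathcal{P}}
\def\Po{\mathcal{P}_{\Omega}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\De{\Delta}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\eps{\varepsilon}
\def\F{\mathrm{F}}
\def\row{\mathrm{row}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nonconvex Robust Matrix Completion below the Quadratic Rank Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust matrix completion asks for a $\mu$-incoherent $n\times n$ matrix of rank $r$ and condition number $\kappa$, given a random sample of its entries, when a fraction $\alpha$ of each row and column is corrupted. The known guarantees for nonconvex methods need at least of order $\mu^2r^2n$ samples, and those that do not resample also lose powers of $\kappa$. We prove that the thresholded singular value projection method of Wang and Wei, without any change, converges linearly from $O((\kappa^2\mu r+\kappa\mu r^{3/2})n\log n)$ samples when $\alpha\lesssim 1/(\kappa\mu r)$. If the singular values are thresholded as well, $\kappa$ disappears: $O(\mu r^{3/2}n\log n)$ samples suffice, still without sample splitting, and $\alpha$ may have the optimal order $1/(\mu r)$. If in addition the method cycles through $O(\log(2r))$ fixed batches, then $O(\mu rn\log(2r)\log n)$ samples suffice, which is optimal up to the factor $\log(2r)$. These bounds improve on the best nonconvex guarantees even in the absence of outliers.
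\end{abstract}

\section{Introduction}

A $\mu$-incoherent $n\times n$ matrix of rank $r$ can be recovered from a small random subset of its entries by nuclear norm minimization \cite{CR09}. A sampling rate of order $\mu r\log n/n$ is necessary \cite{CT10}. After a long series of improvements, among them \cite{Chen15,DC20}, this rate has very recently been shown to suffice \cite{Har26,Yan26}. Nonconvex methods, such as singular value projection (SVP) \cite{JMD10}, are cheaper but less well understood, because their iterates depend on the samples. The leave-one-out technique handles this dependence without fresh samples \cite{MWCC20,DC20}, but the resulting sampling rates are at least quadratic in $r$. Cai, Lu and You \cite{CLY26} have reached the rate $\mu r\log n\log(2\mu r\kappa)/n$, where $\kappa$ is the condition number, with an initialization whose analysis uses a fresh batch of samples at each step.

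This paper is about robust matrix completion (RMC), in which the low-rank matrix $L^\star\in\mathbb{R}^{n\times n}$ has to be recovered from
\[
M_{ij}=L^\star_{ij}+S^\star_{ij},\qquad (i,j)\in\Omega .
\]
Here $\Omega$ is sampled at rate $p$, and the outlier matrix $S^\star$ has at most a fraction $\alpha$ of nonzero entries, of arbitrary size, in each row and column. Convex programs tolerate a constant $\alpha$ if the outliers are randomly located and $L^\star$ satisfies an additional joint incoherence condition \cite{CLMW11,Li13,CJSC13}. We assume neither.

Several nonconvex methods have been analyzed in this setting. The gradient method of \cite{YPCC16} projects every iterate onto a set of incoherent matrices. The method of \cite{CGJ17} tolerates $\alpha\asymp1/(\mu r)$, but its proof needs new samples in every iteration. Wang and Wei \cite{WW24} gave the first guarantee that uses neither device. They alternate SVP with a continuous thresholding of the residual, and prove linear convergence when $p\gtrsim\kappa^4\mu^3r^3\log n/n$ and $\alpha\lesssim(\kappa\mu r)^{-2}$. A revision of their paper and the accelerated method of Fu, Wang and Wei \cite{FWW26} have since relaxed these conditions, see Table~\ref{tab}. All of these guarantees require $np\gtrsim\mu^2r^2$.

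\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & $np\gtrsim$ & $1/\alpha\gtrsim$ & Use of the samples\\
\hline
\cite{YPCC16} & $\kappa^4\mu^2r^2\log n$ & $\kappa^2\mu r+\kappa^{3/2}\mu r^{3/2}$ & all, with projection\\
\cite{CGJ17} & $\mu^2r^2\,\mathrm{polylog}(n/\mathrm{accuracy})$ & $\mu r$ & fresh at each step\\
\cite{WW24} & $\kappa^4\mu^3r^3\log n$ & $\kappa^2\mu^2r^2$ & all\\
\cite{WW24}, revised & $\kappa^4\mu^2r^2\log n$ & $\kappa^2\mu r$ & all\\
\cite{FWW26} & $\kappa^3\mu^2r^2\log^2n$ & $\kappa^2\mu r$ & all\\
\cite{CLY26} & $\mu r\log(2\mu r\kappa)\log n$ & no outliers & fresh in initialization\\
\hline
Theorem~\ref{thm:svp} & $(\kappa^2\mu r+\kappa\mu r^{3/2})\log n$ & $\kappa\mu r$ & all\\
Theorem~\ref{thm:main}, \eqref{eq:full} & $\mu r^{3/2}\log n$ & $\mu r$ & all\\
Theorem~\ref{thm:main}, \eqref{eq:cyclic} & $\mu r\log(2r)\log n$ & $\mu r$ & fixed batches, cyclically\\
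\hline
\end{tabular}
\caption{Guarantees for nonconvex methods. ``All'' means that every iteration uses the whole of $\Omega$. The revised bounds of \cite{WW24} are quoted from \cite[Table 1]{FWW26}.}\label{tab}
\end{table}

\subsection{Main Contributions}

We prove one convergence theorem for a family of algorithms that contains the method of \cite{WW24}. It has the same conclusion as the main theorem there, and covers the same thresholding functions. It gives three improvements.
\begin{enumerate}
\item For the unchanged algorithm of \cite{WW24}, it suffices that $np\gtrsim(\kappa^2\mu r+\kappa\mu r^{3/2})\log n$ and $\alpha\lesssim1/(\kappa\mu r)$. As far as we know, this is the first guarantee subquadratic in $r$ for SVP without sample splitting, with or without outliers.
\item Thresholding the $r$ computed singular values, at negligible extra cost, removes $\kappa$ from both conditions. The tolerated fraction of outliers is then optimal up to a constant.
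\item Cycling through about $\log_2r$ fixed batches lowers the sampling requirement to $np\gtrsim\mu r\log(2r)\log n$. This variant does split the samples. However, the batches are reused, and their number depends on $r$ alone.
\end{enumerate}
As in \cite{DC20,WW24}, we regard each update as a perturbation $L^\star+E$ of the ground truth and argue by induction with leave-one-out sequences. Three further ingredients produce the improvement.
\begin{itemize}
\item We track the Krylov matrix generated by $E$ and the true singular vectors, instead of the singular vectors of the iterates. No spectral gap and no aligning rotation is then needed, and these are what bring in $\kappa$. Expansions of singular vectors in powers of $E$ go back, in this context, to \cite{NNSAJ14,JN15}, where the matrix is fully observed or resampled. What we add is that the whole expansion is stable when a row is left out.
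\item To bound $\|E\|_2$, we compare the iterate with an auxiliary one whose early steps use the complete matrix $M$, and which is independent of the current batch. Auxiliary sequences of a different kind were used for the same purpose by St\"oger and Zhu \cite{SZ25} in Gaussian matrix sensing.
\item We bound the sampling error of the difference of these two iterates by a \emph{small} multiple of their Frobenius distance (Lemma~\ref{lem:key}). This is what gives the exponent $3/2$ without splitting.
\end{itemize}

\subsection{Assumptions and Notations}

Let $n\geq2$, and let $L^\star=U^\star\Si^\star(V^\star)^\top$ be a compact SVD with singular values $\sigma_1^\star\geq\dots\geq\sigma_r^\star>0$. Put $\kappa=\sigma_1^\star/\sigma_r^\star$. We write $\|\cdot\|_2$ and $\|\cdot\|_\F$ for the spectral and Frobenius norms, $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row, and $\|\cdot\|_\infty$ for the largest absolute entry. The entrywise product is $\circ$, the standard basis vectors are $e_j$, and $X_{j,:}$ is the $j$-th row of $X$.

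\medskip
\noindent\textbf{Assumption 1.} $\|U^\star\|_{2,\infty}^2\leq\rho$ and $\|V^\star\|_{2,\infty}^2\leq\rho$, where $\rho:=\mu r/n$.

\noindent\textbf{Assumption 2.} The matrices $L^\star$ and $S^\star$ are fixed, and $\Omega$ contains each index independently with probability $p$.

\noindent\textbf{Assumption 3.} Every row and every column of $S^\star$ has at most $\alpha n$ nonzero entries.

\medskip
\noindent\textbf{Remark 1.} The positions, signs and sizes of the outliers are arbitrary, but may not depend on $\Omega$. The independence of the auxiliary sequences in \cite{WW24} rests on the same convention. That paper states its sparsity assumption for the observed outliers: at most $2\alpha pn$ per row and column. This case is covered as well. If a row or column of $S^\star$ has more than $\alpha'n$ nonzero entries, where $\alpha'=\max\{4\alpha,160\log n/(np)\}$, then by the Chernoff bound that assumption holds with probability at most $n^{-20}$. Otherwise Assumption 3 holds with $\alpha'$, and replacing $\alpha$ by $\alpha'$ changes only the constants in our theorems.

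\section{Nonconvex RMC with Entrywise and Spectral Thresholding}

\subsection{Algorithm and Main Result}

We use the class of thresholding functions $\T_\theta:\mathbb{R}\to\mathbb{R}$, $\theta>0$, introduced in \cite{WW24}. It is defined by three properties, with constants $K,B\geq1$:
\begin{enumerate}[label=\textbf{P.\arabic*}]
\item\label{P1} $\T_\theta$ vanishes on $[-\theta,\theta]$;
\item\label{P2} $\T_\theta$ is $K$-Lipschitz;
\item\label{P3} $\sup_x|\T_\theta(x)-x|\leq B\theta$.
\end{enumerate}
Soft-thresholding and SCAD belong to this class. Let $\T$ and $\T'$ be two members of it, possibly equal. The first acts on the entries of a matrix. The second acts on the singular values, through
\[
\D_\tau\Big(\sum_j\sigma_ju_jv_j^\top\Big):=\sum_j\T'_\tau(\sigma_j)u_jv_j^\top .
\]
As usual, $\Po$ sets the entries outside $\Omega$ to zero, and $\P_r$ returns a best approximation of rank at most $r$.

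For an integer $m\geq1$, define $q$ by $1-(1-q)^m=p$, so that $q\geq p/m$. For each index in $\Omega$, draw $m$ independent Bernoulli$(q)$ bits conditioned on not all being zero, and put the index in the batches whose bit is one. This standard construction (see, e.g., \cite{CLMW11,CLY26}) gives independent sets $\Omega_0,\dots,\Omega_{m-1}$, each sampled at rate $q$. For $m=1$ we simply have $\Omega_0=\Omega$ and $q=p$.

\begin{algorithm}[h]
\caption{Nonconvex RMC with Entrywise and Spectral Thresholding}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\beta>0$, $\tau_0>0$, $\gamma\in(0,1)$, $m\geq1$. Set $L^0=0$.
\For{$t=0,1,\dots$}
\State $\xi_t=\beta\gamma^t$, \quad $\tau_t=\tau_0\gamma^t$
\State $S^t=\T_{\xi_t}(\Po(M-L^t))$
\State $L^{t+1}=\D_{\tau_t}\P_r\big(L^t-q^{-1}\P_{\Omega_{t\bmod m}}(L^t+S^t-M)\big)$
\EndFor
\end{algorithmic}
\end{algorithm}

The method of \cite{WW24} is Algorithm~\ref{alg} with $m=1$ and with $\D_{\tau_t}$ omitted. Admitting singular values gradually is a known remedy for ill-conditioning \cite{NNSAJ14,JN15,CGJ17}, and a geometrically decreasing spectral threshold is used, with fresh samples, in the initialization of \cite{CLY26}.

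\begin{theorem}\label{thm:main}
Given $K,B,C_{\rm init}\geq1$ and $\gamma\in(0,1)$, there are positive constants $c_0\leq1/4$, $C_{\rm sample}$ and $c_{\rm outlier}$, depending only on these four numbers, with the following property. Let $m,T\geq1$ be integers, let $\rho\sigma_1^\star\leq\beta\leq C_{\rm init}\rho\sigma_1^\star$, and let $\tau_0=\lambda\sigma_1^\star$ with $0<\lambda\leq c_0$. Suppose that Assumptions 1--3 hold with
\[
p\geq C_{\rm sample}\,m\Big(\frac1{\lambda^2}+\frac{\sqrt r}{2^m\lambda}\Big)\frac{\mu r\log(2nT)}{n},
\qquad
\alpha\leq\frac{c_{\rm outlier}\,\lambda}{\mu r}.
\]
Then, with probability at least $1-(2nT)^{-10}$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:conclusion}
\begin{gathered}
\|L^t-L^\star\|_\infty\leq\frac{\mu r}{n}\sigma_1^\star\gamma^t,\qquad
\Supp(S^t)\subseteq\Omega\cap\Supp(S^\star),\\
\|\Po(S^t-S^\star)\|_\infty\leq(K+B)C_{\rm init}\frac{\mu r}{n}\sigma_1^\star\gamma^t
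\end{gathered}
\end{equation}
for all $0\leq t\leq T$.
\end{theorem}

Take $T=n^{O(1)}$, as in \cite{WW24,FWW26}, and take $\lambda$ within a constant factor of $c_0$. Then the conditions read
\begin{align}
m=1:&\qquad p\gtrsim\frac{\mu r^{3/2}\log n}{n},&&\alpha\lesssim\frac1{\mu r};\label{eq:full}\\
m=\lceil\log_2(2r)\rceil:&\qquad p\gtrsim\frac{\mu r\log(2r)\log n}{n},&&\alpha\lesssim\frac1{\mu r}.\label{eq:cyclic}
\end{align}
For $\lambda$ of order $1/\kappa$ and a suitable $\T'$, the spectral thresholding is never active. This gives our result for the original method.

\begin{theorem}\label{thm:svp}
Run Algorithm~\ref{alg} with $m=1$, without $\D_{\tau_t}$, and with $\beta$ as in Theorem~\ref{thm:main}. There are constants $C,c>0$, depending only on $K,B,C_{\rm init},\gamma$, such that if Assumptions 1--3 hold with
\[
p\geq C\,\frac{(\kappa^2\mu r+\kappa\mu r^{3/2})\log(2nT)}{n},\qquad\alpha\leq\frac{c}{\kappa\mu r},
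\]
then \eqref{eq:conclusion} holds for all $0\leq t\leq T$ with probability at least $1-(2nT)^{-10}$.
\end{theorem}

\subsection{Sharpness and Scope}

The sampling rate in \eqref{eq:cyclic} exceeds the lower bound of \cite{CT10} by the factor $\log(2r)$. The order of $\alpha$ in \eqref{eq:full} and \eqref{eq:cyclic} cannot be improved, by the following familiar example. Let $n/(\mu r)$ be an integer, and let $L^\star$ consist of $r$ diagonal all-one blocks of that size. Changing the sign of a nonzero row gives another $\mu$-incoherent matrix of rank $r$, and the difference satisfies Assumption 3 with $\alpha=1/(\mu r)$. So at this level no method can identify $L^\star$, even when $p=1$.

The error in \eqref{eq:conclusion} is relative to $\sigma_1^\star$. Resolving $\sigma_r^\star$ takes $O(\log\kappa)$ iterations, which affects the sampling rate only through $\log(2nT)$. Unlike \cite{WW24}, we do not track how the constants depend on $\gamma$, $K$, $B$ and $C_{\rm init}$. Unlike \cite{FWW26}, we do not treat dense noise.

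\section{Proof Outline}\label{sec:outline}

From now on, $x\lesssim y$ means $x\leq Cy$ for a constant $C$ that depends only on $K,B,C_{\rm init},\gamma$. Set
\[
N=2n,\qquad\ell=\log(2nT),\qquad\zeta_t=\sigma_1^\star\gamma^t,\qquad\eps=\sqrt{\rho\ell/q},
\]
so that $\tau_t=\lambda\zeta_t$. Let $\delta\in(0,1/2]$ be a sufficiently small constant. The implied constants never depend on $\delta$ or $\lambda$. We take $C_{\rm sample}=\delta^{-2}$ and $c_{\rm outlier}=\delta$, and the hypotheses of Theorem~\ref{thm:main} then give
\begin{equation}\label{eq:small}
\eps\leq\delta\lambda,\qquad\alpha\mu r\leq\delta\lambda,\qquad\eps^22^{-m}\sqrt r\leq\delta^2\lambda .
\end{equation}
``With high probability'' means with probability at least $1-e^{-20\ell}$. In each such statement, $20$ can be replaced by any larger number at the price of the implied constants.

\medskip
\noindent\textbf{Symmetrization.} We replace each $n\times n$ matrix $Z$, including $L^\star$, $S^\star$, $M=L^\star+S^\star$ and the iterates, by its symmetrization $\left[\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right]$, and keep the same letter. This preserves $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The operator $\D_\tau$ becomes the matrix function $f_\tau$, where $f_\tau$ is the odd function that agrees with $\T'_\tau$ on $[0,\infty)$. It still satisfies \ref{P1}--\ref{P3}. The matrix $F^\star:=\diag(U^\star,V^\star)\in\mathbb{R}^{N\times2r}$ is an orthonormal basis of the range of $L^\star$, and $\|F^\star\|_{2,\infty}\leq\sqrt\rho$. Let $\cS\subseteq[N]^2$ be the support of $S^\star$.

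Let $H_t$ be the symmetrization of the matrix with entries $1-q^{-1}1\{(j,k)\in\Omega_{t\bmod m}\}$, and let $W_t$ have entries $1-(H_t)_{jk}$. The entries of $H=H_t$ are centered, and with $W=W_t$,
\begin{equation}\label{eq:H}
0\leq W_{jk}\leq\frac1q,\qquad|H_{jk}|\leq\min\Big\{\frac1q,1+W_{jk}\Big\},\qquad\mathbb{E}H_{jk}^2\leq\frac1q .
\end{equation}
For an $N\times N$ matrix $Z$ and a matrix $X$ with $N$ rows, we use the norms
\begin{gather*}
\|Z\|_W^2=\max_W\sum_{j,k}(1+W_{jk})Z_{jk}^2,\qquad
\|Z\|_\row^2=\max_{W}\max_j\sum_k(1+W_{jk})Z_{jk}^2,\\
\nu_j(X)^2=\max_W\Big\|\sum_k(1+W_{jk})X_{k,:}^\top X_{k,:}\Big\|_2,\qquad\nu(X)=\max_j\nu_j(X),
\end{gather*}
where $W$ ranges over $W_0,\dots,W_{m-1}$. Summing row by row, and using \eqref{eq:H}, we get
\begin{equation}\label{eq:weighted}
\begin{gathered}
\|AX^\top\|_W=\|XA^\top\|_W\leq\nu(X)\|A\|_\F,\\
|\langle H\circ Z,Z'\rangle|\leq\|Z\|_W\|Z'\|_W,\qquad
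\|H\circ Z\|_\F\leq q^{-1/2}\|Z\|_W .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Auxiliary sequences.} They are indexed by $\omega=(s,i)$, with $0\leq s\leq T$ and $0\leq i\leq N$. For $t<s$, put $H_t^\omega=0$. For $t\geq s$, let $H_t^\omega$ be $H_t$ with its $i$-th row and column set to zero, where nothing is removed if $i=0$. Starting from $L^{0,\omega}=0$, define
\begin{equation}\label{eq:seq}
\begin{gathered}
\De^{t,\omega}=L^{t,\omega}-L^\star,\qquad
O^{t,\omega}=S^\star-\T_{\xi_t}(M-L^{t,\omega}),\qquad
R^{t,\omega}=\De^{t,\omega}-O^{t,\omega},\\
E^{t,\omega}=O^{t,\omega}+H_t^\omega\circ R^{t,\omega},\qquad
L^{t+1,\omega}=f_{\tau_t}(L^\star+E^{t,\omega}).
\end{gathered}
\end{equation}
All of these matrices are symmetrizations. The sequence $(s,i)$ sees the whole of $M$ before time $s$, and the whole of row $i$ at all times. This has two consequences.
\begin{enumerate}[label=(I\arabic*)]
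\item\label{I1} For $j\geq1$, the sequence $(s,j)$ is independent of the $j$-th rows of $H_0,\dots,H_{m-1}$.
\item\label{I2} If $s>t-m$, then $E^{t-1,s,0}$ and $L^{t,s,0}$ are independent of $H_t$, since they involve only the batches used at times $t-m+1,\dots,t-1$.
\end{enumerate}

\medskip
\noindent\textbf{Krylov matrices.} For a symmetric $E$ with $\|E\|_2\leq\tau/4$, let
\[
G_\tau(E)=\big[F^\star,\ (2E/\tau)F^\star,\ (2E/\tau)^2F^\star,\ \dots\big],\qquad G^\star=[F^\star,0,0,\dots].
\]
The blocks of $G=G_\tau(E)$ decay geometrically, so
\begin{equation}\label{eq:G}
G-G^\star=[0,\ (2/\tau)EG],\qquad\|G\|_2\leq2,\qquad\|G\|_\F\leq2\sqrt r .
\end{equation}
Having infinitely many columns is harmless. A matrix with $N$ square-summable rows is an $N\times N$ matrix times a matrix with orthonormal rows, and the second factor affects none of our norms. The next two lemmas are deterministic and are proved in Appendix~\ref{app:krylov}. Neither involves the singular values of $L^\star$.

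\begin{lemma}\label{lem:rep}
If $E$ is symmetric, $\|E\|_2\leq\tau/4$ and $G=G_\tau(E)$, then $f_\tau(L^\star+E)-L^\star=G\Gamma G^\top$ for some $\Gamma$ with $\|\Gamma\|_2\lesssim\tau$.
\end{lemma}

\begin{lemma}\label{lem:diff}
Let $E,E'$ be symmetric with spectral norms at most $\tau/4$. Put $G=G_\tau(E)$, $G'=G_\tau(E')$ and $D=f_\tau(L^\star+E)-f_\tau(L^\star+E')$. Then
\[
\|D\|_\F+\tau\|G-G'\|_\F\lesssim\|(E-E')G\|_\F+\|(E-E')G'\|_\F .
\]
Moreover, $D=GA_1^\top+A_2(G')^\top$ with $\|A_1\|_\F,\|A_2\|_\F\leq2\|D\|_\F$ and $\|A_1\|_{2,\infty}\leq2\|D\|_{2,\infty}$.
\end{lemma}

The following lemma, proved in Appendix~\ref{app:key}, bounds the sampling error of such a difference when only one of the two Krylov matrices is independent of the batch.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:small}. Let $H=H_t$, and let $G^\circ$ be a fixed matrix with $\|G^\circ\|_2\leq2$ and $\|G^\circ\|_{2,\infty}\leq2\sqrt\rho$. With high probability,
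\[
\|H\circ Z\|_2\lesssim\delta\vartheta+\frac\eps\delta\big(\|A_1\|_\F+\|A_2\|_\F+\vartheta\|G-G^\circ\|_\F\big)
\]
holds simultaneously for all $\vartheta>0$ and all symmetrizations of the form $Z=GA_1^\top+A_2(G^\circ)^\top$ with $\|G\|_{2,\infty}\leq2\sqrt\rho$ and $\max\{\|A_1\|_{2,\infty},\|Z\|_\row\}\leq\sqrt\rho\,\vartheta$.
\end{lemma}

Put $G^{0,\omega}=G^\star$. Let $G^{t+1,\omega}=G_{\tau_t}(E^{t,\omega})$ if $\|E^{t,\omega}\|_2\leq\tau_t/4$, and $G^{t+1,\omega}=G^\star$ otherwise. Define
\[
X^{t,\omega}=G^{t,\omega}-G^\star,\qquad
d_t(\omega,\omega')=\|L^{t,\omega}-L^{t,\omega'}\|_\F+\tau_t\|G^{t,\omega}-G^{t,\omega'}\|_\F .
\]
Note that $d_t$ obeys the triangle inequality. We can now state the induction hypotheses.

\begin{theorem}\label{thm:ind}
There is a constant $C_*\lesssim1$ such that, under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1-e^{-10\ell}$ the following hold for all $0\leq t\leq T$ and all $\omega=(s,i)$:
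\begin{subequations}\label{eq:ind}
\begin{align}
\|E^{t-1,\omega}\|_2&\leq\tau_{t-1}/4\qquad\text{if }t\geq1,\label{eq:op}\\
\|X^{t,\omega}\|_{2,\infty}\leq\sqrt\rho,\qquad\nu(X^{t,\omega})&\leq\sqrt\delta,\label{eq:inc}\\
d_t\big((s,0),(s,i)\big)&\leq\sqrt\rho\,\tau_t,\label{eq:loo}\\
d_t\big((s,0),(s+1,0)\big)&\leq C_*\eps\sqrt r\,2^{s-t}\zeta_t\qquad\text{if }s<t.\label{eq:forget}
\end{align}
\end{subequations}
\end{theorem}

The last hypothesis says that the effect of sampling at time $s$ fades faster than the error itself. The first two control the entrywise errors, as the next lemma shows. Its outlier part is the argument of \cite[Lemma 2]{WW24}.

\begin{lemma}\label{lem:entry}
If $c_0$ is small enough and \eqref{eq:op}, \eqref{eq:inc} hold at time $t$, then
\[
\|\De^{t,\omega}\|_\infty\leq\rho\zeta_t,\qquad\Supp(O^{t,\omega})\subseteq\cS,\qquad\|O^{t,\omega}\|_\infty\leq(K+B)C_{\rm init}\rho\zeta_t .
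\]
\end{lemma}
\begin{proof}
For $t=0$, the first bound follows from Assumption 1. For $t\geq1$, Lemma~\ref{lem:rep} and $\|G^{t,\omega}\|_{2,\infty}\leq2\sqrt\rho$ give $\|\De^{t,\omega}\|_\infty\lesssim\rho\tau_{t-1}\leq c_0\rho\zeta_t/\gamma$. We fix $c_0\leq1/4$ so small that the first bound follows. Since $M-L^{t,\omega}=S^\star-\De^{t,\omega}$ and $\rho\zeta_t\leq\xi_t$, property \ref{P1} shows that $O^{t,\omega}$ vanishes outside $\cS$. Finally, \ref{P2} and \ref{P3} give $|x-\T_{\xi_t}(x-y)|\leq B\xi_t+K|y|$ for all $x,y$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\omega=(0,0)$, and suppose that $L^t=L^{t,\omega}$ for some $t<T$, as is the case for $t=0$. By \eqref{eq:seq},
\[
L^\star+E^{t,\omega}=L^t-W_t\circ\big(L^t+\T_{\xi_t}(M-L^t)-M\big).
\]
This is the symmetrization of the matrix to which Algorithm~\ref{alg} applies $\P_r$. By \eqref{eq:op} and Weyl's inequality, the singular values of that matrix beyond the $r$-th are at most $\tau_t/4$, so $\D_{\tau_t}$ removes them whether or not $\P_r$ is applied. Hence $L^{t+1}=L^{t+1,\omega}$. The algorithm therefore coincides with the sequence $(0,0)$, and $\Po(S^t-S^\star)=-\Po(O^{t,\omega})$. Now apply Lemma~\ref{lem:entry}.
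\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:svp}}]
Let $\T'_\theta(x)=\mathrm{sign}(x)\min\{|x|,2(|x|-\theta)_+\}$. This function satisfies \ref{P1}--\ref{P3} with constants $2$ and $1$, and equals $x$ for $|x|\geq2\theta$. Apply the preceding proof with $m=1$ and $\lambda=c_0/\kappa$, using the constants that belong to $\max\{K,2\}$. The bound on $O^{t,\omega}$ in Lemma~\ref{lem:entry} involves only $\T$ and is unchanged. Since $\tau_t\leq\sigma_r^\star/4$, \eqref{eq:op} shows that the $r$ singular values kept by $\P_r$ are at least $\sigma_r^\star-\tau_t/4\geq2\tau_t$. So $\D_{\tau_t}$ does not alter them, and omitting it leaves the iterates unchanged.
\end{proof}

\section{The Good Event and the Base Case}\label{sec:base}

We first fix the event on which the induction runs. It consists of the following instances of Lemma~\ref{lem:key} and of the standard bounds in Lemma~\ref{lem:std} of the appendix.
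\begin{itemize}
\item Lemma~\ref{lem:std}(d) and (f) for each batch, and Lemma~\ref{lem:std}(c) for $X=G^\star$ and each $j$. In particular, $\nu(G^\star)\lesssim1$.
\item For all $t<T$, $s\leq T$ and $j\in[N]$: Lemma~\ref{lem:std}(b) for row $j$ of $H_t$ with $Z=R^{t,s,j}$ and $X=G^{t+1,s,j}$, and Lemma~\ref{lem:std}(c) for row $j$ with $X=X^{t+1,s,j}$.
\item For all $t<T$ and $s\geq0$ with $t-m<s\leq t$: Lemma~\ref{lem:std}(a) for $H_t$ with $Z=\De^{t,s,0}$ and with $Z=R^{t,s,0}$, and Lemma~\ref{lem:key} for $H_t$ with $G^\circ=G^{t,s,0}$, in case $\|G^{t,s,0}\|_{2,\infty}\leq2\sqrt\rho$.
\end{itemize}
In the last two items we condition on the matrices named, which \ref{I1} and \ref{I2} allow. We never condition on the induction hypotheses. Since $p\leq1$ forces $m\leq n$, there are at most $10(2nT)^2\leq e^{10\ell}$ instances. They all hold with probability at least $1-e^{-10\ell}$, and the rest of the proof is deterministic.

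At $t=0$, all sequences have $L^{0,\omega}=0$ and $X^{0,\omega}=0$. Thus \eqref{eq:inc} and \eqref{eq:loo} hold, while \eqref{eq:op} and \eqref{eq:forget} are empty.

\section{Induction Steps}\label{sec:induction}

Assume \eqref{eq:ind} at some time $0\leq t<T$, for all sequences. We first collect some consequences, and drop the superscripts $t,\omega$ while doing so. By \eqref{eq:inc}, $\|G\|_{2,\infty}\leq2\sqrt\rho$ and $\nu(G)\lesssim1$. For any $\Gamma$ we have $\|G\Gamma G^\top\|_\row\leq\|G\|_{2,\infty}\|\Gamma\|_2\,\nu(G)$. Hence Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:Drow}
\|\De\|_\row\lesssim\sqrt\rho\,\tau_t\qquad\text{if }t\geq1 .
\end{equation}
For $t=0$ we have $\De=-L^\star=F^\star\Gamma(F^\star)^\top$ with $\|\Gamma\|_2=\zeta_0$, so $\|\De\|_\row\lesssim\sqrt\rho\,\zeta_0$. Next, Lemma~\ref{lem:std}(d) and \eqref{eq:small} give, for each batch,
\begin{equation}\label{eq:Sdeg}
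\rho\max_j\sum_{k:(j,k)\in\cS}(1+W_{jk})\lesssim\alpha\mu r+\eps^2\lesssim\delta\lambda .
\end{equation}
Together with Lemma~\ref{lem:entry}, this yields
\begin{equation}\label{eq:O}
\max_j\sum_k(1+W_{jk})|O_{jk}|\lesssim\delta\tau_t .
\end{equation}
In particular, $\|O\|_\row^2\lesssim\delta\tau_t\|O\|_\infty\lesssim\rho\zeta_t^2$. Therefore, for every $t\geq0$,
\begin{equation}\label{eq:R}
\|\De\|_\infty+\|R\|_\infty\lesssim\rho\zeta_t,\qquad\|\De\|_\row+\|R\|_\row\lesssim\sqrt\rho\,\zeta_t .
\end{equation}
Throughout this section, $H=H_t$ and $W=W_t$.

\medskip
\noindent\textbf{Step 1: The Bound For $\|E^{t,\omega}\|_2$.} Let $\omega=(s,i)$. The spectral norm of a symmetric matrix is at most its largest absolute row sum. So \eqref{eq:O} gives $\|O^{t,\omega}\|_2+\|H\circ O^{t,\omega}\|_2\lesssim\delta\tau_t$. If $t<s$, then $E^{t,\omega}=O^{t,\omega}$ and nothing more is needed. Let $t\geq s$. Setting a row and a column to zero does not increase the spectral norm, so it remains to bound $\|H\circ\De^{t,\omega}\|_2$. Put $s^\circ=\max\{s,t-m+1\}$ and write
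\[
\De^{t,s,i}=\underbrace{\De^{t,s^\circ,0}}_{Z_1}+\underbrace{L^{t,s,i}-L^{t,s,0}}_{Z_2}+\underbrace{L^{t,s,0}-L^{t,s^\circ,0}}_{Z_3}.
\]

\noindent\textbf{$\bullet$ Bounding $H\circ Z_1$.} By Lemma~\ref{lem:std}(a) and \eqref{eq:R}, $\|H\circ Z_1\|_2\lesssim(\eps+\eps^2)\zeta_t\lesssim\delta\tau_t$.

\smallskip
\noindent\textbf{$\bullet$ Bounding $H\circ Z_2$.} We have $Z_2=0$ if $t=0$. Otherwise, the decomposition in Lemma~\ref{lem:diff} and \eqref{eq:weighted} give $\|Z_2\|_W\lesssim\|Z_2\|_\F$. By \eqref{eq:weighted} and \eqref{eq:loo}, $\|H\circ Z_2\|_\F\lesssim\sqrt{\rho/q}\,\tau_t\leq\delta\tau_t$.

\smallskip
\noindent\textbf{$\bullet$ Bounding $H\circ Z_3$.} We have $Z_3=0$ unless $s\leq t-m$. In that case $t\geq1$, and summing \eqref{eq:forget} gives
\[
d_t\big((s,0),(s^\circ,0)\big)\leq\sum_{s'=s}^{t-m}C_*\eps\sqrt r\,2^{s'-t}\zeta_t\lesssim\eps\sqrt r\,2^{-m}\zeta_t .
\]
Decompose $Z_3$ by Lemma~\ref{lem:diff}, with $G=G^{t,s,0}$ and $G'=G^\circ=G^{t,s^\circ,0}$. By \eqref{eq:Drow}, Lemma~\ref{lem:key} applies with $\vartheta$ a constant multiple of $\tau_t$. Using the last condition in \eqref{eq:small},
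\[
\|H\circ Z_3\|_2\lesssim\delta\tau_t+\frac{\eps^2\sqrt r\,2^{-m}}{\delta}\zeta_t\lesssim\delta\tau_t .
\]

Altogether $\|E^{t,\omega}\|_2\lesssim\delta\tau_t$, which proves \eqref{eq:op} at time $t+1$ for small $\delta$. By \eqref{eq:G}, it also gives
\begin{equation}\label{eq:Xop}
\|X^{t+1,\omega}\|_2\lesssim\delta .
\end{equation}

\medskip
\noindent\textbf{Step 2: A Contraction Estimate.} For two sequences $\omega,\omega'$, put $D=L^{t,\omega}-L^{t,\omega'}$ and
\[
\Psi^{\omega,\omega'}:=(O^{t,\omega}-O^{t,\omega'})+H\circ(R^{t,\omega}-R^{t,\omega'})=H\circ D+W\circ(O^{t,\omega}-O^{t,\omega'}).
\]
We claim that, for every matrix $X$ of the same shape as $G^\star$,
\begin{equation}\label{eq:contr}
\|\Psi^{\omega,\omega'}(G^\star+X)\|_\F\lesssim\Big(\sqrt\delta+\nu(X)+\delta\frac{\|X\|_{2,\infty}}{\sqrt\rho}\Big)\|D\|_\F .
\end{equation}
Both sides vanish for $t=0$, so let $t\geq1$. By duality, it suffices to bound $\langle\Psi^{\omega,\omega'},Z\rangle$ for $Z=A(G^\star+X)^\top$ with $\|A\|_\F=1$. By Lemma~\ref{lem:diff}, $D=G^{t,\omega}A_1^\top+A_2(G^{t,\omega'})^\top$ with $\|A_1\|_\F,\|A_2\|_\F\leq2\|D\|_\F$.

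\smallskip
\noindent\textbf{$\bullet$ The sampling term.} Let $D_0=G^\star A_1^\top+A_2(G^\star)^\top$ and $Z_0=A(G^\star)^\top$. By \eqref{eq:weighted} and \eqref{eq:inc},
\[
\|D\|_W+\|D_0\|_W\lesssim\|D\|_\F,\quad\|D-D_0\|_W\lesssim\sqrt\delta\|D\|_\F,\quad\|Z_0\|_W\lesssim1,\quad\|Z-Z_0\|_W\leq\nu(X).
\]
Lemma~\ref{lem:std}(f) applies to the pair $D_0,Z_0$. Therefore
\begin{align*}
|\langle H\circ D,Z\rangle|&\leq|\langle H\circ D_0,Z_0\rangle|+\|D-D_0\|_W\|Z_0\|_W+\|D\|_W\|Z-Z_0\|_W\\
&\lesssim\big(\eps+\sqrt\delta+\nu(X)\big)\|D\|_\F .
\end{align*}

\noindent\textbf{$\bullet$ The outlier term.} For any matrices $A'$ and $Y$, \eqref{eq:Sdeg} gives
\[
\sum_{(j,k)\in\cS}W_{jk}(A'Y^\top)_{jk}^2\leq\|Y\|_{2,\infty}^2\sum_j\|A'_{j,:}\|_2^2\sum_{k:(j,k)\in\cS}W_{jk}\lesssim\frac\delta\rho\|Y\|_{2,\infty}^2\|A'\|_\F^2,
\]
and the same holds for $Y(A')^\top$ by symmetry. The matrix $O^{t,\omega}-O^{t,\omega'}$ is supported on $\cS$, and by \ref{P2} its entries are at most $K|D_{jk}|$ in absolute value. Hence
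\begin{align*}
|\langle W\circ(O^{t,\omega}-O^{t,\omega'}),Z\rangle|
&\leq K\Big(\sum_{\cS}W_{jk}D_{jk}^2\Big)^{1/2}\Big(\sum_{\cS}W_{jk}Z_{jk}^2\Big)^{1/2}\\
&\lesssim\delta\Big(1+\frac{\|X\|_{2,\infty}}{\sqrt\rho}\Big)\|D\|_\F .
\end{align*}
This proves \eqref{eq:contr}.

\medskip
\noindent\textbf{Step 3: The Bounds For $X^{t+1,\omega}$ and $d_{t+1}((s,0),(s,i))$.} As in \cite{WW24}, we bound incoherence and proximity together. Fix $s$, and abbreviate $E^i=E^{t,s,i}$, $G^i=G^{t+1,s,i}$ and $X^i=X^{t+1,s,i}$. With maxima over $0\leq i,j\leq N$, consider the finite quantities
\begin{gather*}
a=\max_i\frac{\|X^i\|_{2,\infty}}{\sqrt\rho},\qquad
b=\max_i\frac{d_{t+1}((s,0),(s,i))}{\sqrt\rho\,\tau_{t+1}},\\
v=\max_i\nu(X^i),\qquad
\chi=\max_{i,j}\frac{\|(E^0-E^j)G^i\|_\F}{\sqrt\rho\,\tau_t}.
\end{gather*}
Then $\|G^i\|_{2,\infty}\leq(1+a)\sqrt\rho$ and $\|G^i-G^j\|_\F\leq2b\sqrt\rho$.

\smallskip
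\noindent\textbf{$\bullet$ Bounding $v$.} For $j\in[N]$, Lemma~\ref{lem:std}(c) and \eqref{eq:Xop} give $\nu_j(X^j)\lesssim\delta+\eps a$. Also, $\nu_j(X^i-X^j)\leq\sqrt{2/q}\,\|G^i-G^j\|_\F\lesssim\eps b$. Thus
\begin{equation}\label{eq:v}
v\lesssim\delta(1+a+b).
\end{equation}

\noindent\textbf{$\bullet$ Bounding $\chi$.} If $t<s$, all the $E^j$ coincide and $\chi=0$. Otherwise, for $j\in[N]$, let $z_j=e_j^\top(H\circ R^{t,s,j})$. Since $H_{jj}=0$,
\[
E^0-E^j=\Psi^{(s,0),(s,j)}+e_jz_j+z_j^\top e_j^\top .
\]
By \eqref{eq:contr} and \eqref{eq:loo}, $\|\Psi^{(s,0),(s,j)}G^i\|_\F\lesssim(\sqrt\delta+v+\delta a)\sqrt\rho\,\tau_t$. By \eqref{eq:H} and \eqref{eq:R},
\[
\|z_j\|_2\leq q^{-1/2}\|R^{t,s,j}\|_\row\lesssim\eps\zeta_t\leq\delta\tau_t .
\]
By Lemma~\ref{lem:std}(b) and \eqref{eq:R}, $\|z_jG^j\|_2\lesssim\delta\tau_t(1+a)\sqrt\rho$. It follows that
\begin{align*}
\|(e_jz_j+z_j^\top e_j^\top)G^i\|_\F&\leq\|z_jG^j\|_2+\|z_j\|_2\big(\|G^i-G^j\|_\F+\|G^i\|_{2,\infty}\big)\\
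&\lesssim\delta(1+a+b)\sqrt\rho\,\tau_t .
\end{align*}
Using \eqref{eq:v}, we obtain in both cases
\begin{equation}\label{eq:chi}
\chi\lesssim\sqrt\delta+\delta(a+b).
\end{equation}

\noindent\textbf{$\bullet$ Bounding $a$ and $b$.} Lemma~\ref{lem:diff} gives $b\lesssim\chi$. By \eqref{eq:G}, the $j$-th row of $X^i$ has norm $2\|e_j^\top E^iG^i\|_2/\tau_t$. The $j$-th row of $E^j$ is that of $O^{t,s,j}$, so
\[
e_j^\top E^iG^i=e_j^\top O^{t,s,j}G^i+e_j^\top(E^0-E^j)G^i-e_j^\top(E^0-E^i)G^i .
\]
By \eqref{eq:O}, the first term has norm $\lesssim\delta\tau_t(1+a)\sqrt\rho$. Hence $a\lesssim\delta(1+a)+\chi$.

\smallskip
With \eqref{eq:chi}, these two bounds give $a+b\lesssim\sqrt\delta+\delta(a+b)$. For small $\delta$ we conclude that $a+b\lesssim\sqrt\delta$, and then $v\lesssim\delta$ by \eqref{eq:v}. In particular $a,b\leq1$ and $v\leq\sqrt\delta$. This is \eqref{eq:inc} and \eqref{eq:loo} at time $t+1$.

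\medskip
\noindent\textbf{Step 4: The Bound For $d_{t+1}((s,0),(s+1,0))$.} Let $\omega=(s,0)$ and $\omega'=(s+1,0)$, where $s\leq t$.

If $s=t$, then $L^{t,\omega}=L^{t,\omega'}$ and $E^{t,\omega}-E^{t,\omega'}=H\circ R^{t,t,0}$. By Lemma~\ref{lem:std}(a) and \eqref{eq:R}, this matrix has spectral norm $\lesssim\eps\zeta_t$. Lemma~\ref{lem:diff} and the Frobenius bound in \eqref{eq:G} give $d_{t+1}(\omega,\omega')\leq C\eps\sqrt r\,\zeta_t$, with a constant $C$ that does not involve $C_*$. We set $C_*=2C/\gamma$, and \eqref{eq:forget} follows.

If $s<t$, both sequences use $H$ at time $t$, so $E^{t,\omega}-E^{t,\omega'}=\Psi^{\omega,\omega'}$. By Lemma~\ref{lem:diff}, \eqref{eq:contr} and Step 3, $d_{t+1}(\omega,\omega')\lesssim\sqrt\delta\,d_t(\omega,\omega')$. For small $\delta$ this gives $d_{t+1}(\omega,\omega')\leq\frac\gamma2d_t(\omega,\omega')$, and \eqref{eq:forget} follows again.

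Each requirement on $\delta$ involved only $K$, $B$, $C_{\rm init}$ and $\gamma$. The proof of Theorem~\ref{thm:ind} is complete.\qed

\section{Conclusion}

We have shown that thresholded singular value projection solves the RMC problem from a number of samples that is linear in $\mu$ and subquadratic in $r$, with no sample splitting and no incoherence projection. Spectral thresholding removes the condition number and attains the optimal order of outliers, and a few reused batches bring the sample size within a factor $\log(2r)$ of the optimum. We have not closed two gaps: the factor $\sqrt r$ for a single batch, and the factor $\log(2r)$ for several. Both come from the term $Z_3$ in Step 1, since every other estimate holds with $m=1$ and constant $\lambda$ at the rate $p\gtrsim\mu r\log n/n$. Dense noise, and outliers chosen after $\Omega$ is revealed, are also left open.

\appendix

\section{Useful Lemmas and Supplementary Proofs}

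\subsection{Useful Lemmas}

We use two published inequalities. The first is the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}. Let $Y_h$ be independent centered $d_1\times d_2$ matrices with $\|Y_h\|_2\leq R_0$, and suppose that $\sum_h\mathbb{E}Y_hY_h^\top$ and $\sum_h\mathbb{E}Y_h^\top Y_h$ have spectral norm at most $V_0$. Then, for $u>0$,
\[
\Big\|\sum_hY_h\Big\|_2\lesssim\sqrt{V_0u}+R_0u\qquad\text{with probability at least }1-(d_1+d_2)e^{-u}.
\]
The second is Grothendieck's inequality \cite[Theorem 3.5.1]{Ver18}. For a real matrix $A$ and vectors $u_j,v_k$ in the unit ball of a Hilbert space,
\[
\Big|\sum_{j,k}A_{jk}\langle u_j,v_k\rangle\Big|\leq2\max_{\sigma_j,\sigma'_k\in\{\pm1\}}\sum_{j,k}A_{jk}\sigma_j\sigma'_k .
\]
In this appendix, $H$ and $W$ belong to one fixed batch, and \eqref{eq:small} is assumed. The bounds in the next lemma are standard. For (a) see \cite[Lemma 2]{Chen15}, and for (f) see \cite{CR09}.

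\begin{lemma}\label{lem:std}
Fix a symmetric $N\times N$ matrix $Z$, a matrix $X$ with $N$ rows, and $j\in[N]$. Each of the following holds with high probability.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|H\circ Z\|_2\lesssim\sqrt{\ell/q}\,\|Z\|_{2,\infty}+(\ell/q)\|Z\|_\infty$.
\item $\|e_j^\top(H\circ Z)X\|_2\lesssim\big(\sqrt{\ell/q}\,\|Z\|_{2,\infty}+(\ell/q)\|Z\|_\infty\big)\|X\|_{2,\infty}$.
\item $\nu_j(X)\lesssim\|X\|_2+\sqrt{\ell/q}\,\|X\|_{2,\infty}$.
\item $\max_i\sum_{k:(i,k)\in\cS}(1+W_{ik})\lesssim\alpha n+\ell/q$.
\item $\sum_{i\in I,k\in J}(1+W_{ik})\lesssim|I||J|+(|I|+|J|)\ell/q$ for all $I,J\subseteq[N]$.
\item $|\langle H\circ Y,Y'\rangle|\lesssim\eps\|Y\|_\F\|Y'\|_\F$ for all $Y,Y'$ of the form $F^\star A_1^\top+A_2(F^\star)^\top$.
\end{enumerate}
The events in \textup{(b)} and \textup{(c)} involve only the $j$-th rows of the batches.
\end{lemma}
\begin{proof}
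We apply Bernstein's inequality, with $u$ a large multiple of $\ell$ except in (e).

In (a), the summands are $H_{ik}Z_{ik}(e_ie_k^\top+e_ke_i^\top)$ for $i\leq n<k$, with $R_0=\|Z\|_\infty/q$ and $V_0=\|Z\|_{2,\infty}^2/q$. In (b), they are $H_{jk}Z_{jk}X_{k,:}$, and these values of $R_0$ and $\sqrt{V_0}$ are multiplied by $\|X\|_{2,\infty}$. In (c), they are $H_{jk}X_{k,:}^\top X_{k,:}$, with $R_0=\|X\|_{2,\infty}^2/q$ and $V_0=R_0\|X\|_2^2$, and we take a union bound over the $m\leq n$ batches.

In (d), each row has $R_0=1/q$ and $V_0=\alpha n/q$. In (e), each independent entry occurs at most twice, so $R_0=2/q$ and $V_0=2|I||J|/q$. Here we let $u$ be a large multiple of $(|I|+|J|)\ell$, which pays for the at most $N^{|I|+|J|}$ pairs of sets of given sizes.

For (f), let $\Pi$ be the orthogonal projection onto the space of $n\times n$ matrices $U^\star A^\top+A'(V^\star)^\top$. Then $\|\Pi(e_ie_k^\top)\|_\F^2\leq2\rho$. So the operator $\sum_{i,k\leq n}H_{i,n+k}\,\Pi(e_ie_k^\top)\otimes\Pi(e_ie_k^\top)$ has $R_0=V_0=2\rho/q$, and its norm is $\lesssim\eps$. The upper right blocks of $Y,Y'$ and the transposes of their lower left blocks lie in the range of $\Pi$, and $H$ vanishes on the diagonal blocks.
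\end{proof}

\subsection{Proofs for Lemmas \ref{lem:rep} and \ref{lem:diff}}\label{app:krylov}

Write $f=f_\tau$ and $Y=L^\star+E$. Let the diagonal matrix $\La$ contain the eigenvalues of $Y$ of modulus greater than $\tau$, and let $F$ contain corresponding orthonormal eigenvectors. If there are none, all terms with $F$ below are zero. By \ref{P1}, $f(Y)=Ff(\La)F^\top$. We first show that
\begin{equation}\label{eq:FGC}
F=GC\quad\text{for some $C$ with }\|C\|_2\leq2 .
\end{equation}
From $YF=F\La$ we get $F-EF\La^{-1}=L^\star F\La^{-1}$. The right side equals $F^\star C_0$ for some $C_0$, and the left side shows that $\|C_0\|_2\leq5/4$. Iterating the identity $F=F^\star C_0+EF\La^{-1}$ gives
\[
F=\sum_{h\geq0}E^hF^\star C_0\La^{-h}=\sum_{h\geq0}(2E/\tau)^hF^\star\cdot C_0(\tau\La^{-1}/2)^h .
\]
Let $C$ be the stack of the blocks $C_0(\tau\La^{-1}/2)^h$. Then $\|C\|_2^2\leq\frac{25}{16}\sum_h4^{-h}\leq4$, which proves \eqref{eq:FGC}.

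\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:rep}}]
Let $P=F^\star(F^\star)^\top$, $P^\perp=I-P$ and $\De=f(Y)-L^\star$. By \ref{P3}, $\|\De\|_2\leq\|f(Y)-Y\|_2+\|E\|_2\lesssim\tau$. Put $A=P^\perp EF$. Since $P^\perp L^\star=0$, we have $P^\perp F=A\La^{-1}$ and $P^\perp\De=P^\perp Ff(\La)F^\top$. Therefore
\begin{align*}
P\De P&=F^\star\big[(F^\star)^\top\De F^\star\big](F^\star)^\top,\\
P^\perp\De P&=A\big[\La^{-1}f(\La)F^\top F^\star\big](F^\star)^\top,\\
P^\perp\De P^\perp&=A\big[\La^{-2}f(\La)\big]A^\top .
\end{align*}
As $|f(x)|\leq K|x|$, the three brackets have spectral norms $\lesssim\tau$, $\lesssim1$ and $\lesssim1/\tau$, respectively.

Now $F^\star$ is the first block of $G$, and $(2/\tau)EG$ consists of the remaining blocks. So each of them is $G$ times a matrix of norm at most one. By \eqref{eq:FGC}, $A=EGC-F^\star(F^\star)^\top EF$ is then $G$ times a matrix of norm at most $2\tau$. Substituting into the three identities, and adding the transpose of the second, gives the lemma.
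\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:diff}}]
Define $Y',F',C'$ from $E'$ in the same way. By \eqref{eq:G},
\[
G-G'=\big[0,\ (2/\tau)E(G-G')+(2/\tau)(E-E')G'\big].
\]
Since $\|2E/\tau\|_2\leq1/2$, this gives $\tau\|G-G'\|_\F\leq4\|(E-E')G'\|_\F$.

If $Yx=\theta x$ and $Y'x'=\theta'x'$, then
\[
x^\top Dx'=(f(\theta)-f(\theta'))x^\top x',\qquad x^\top(E-E')x'=(\theta-\theta')x^\top x' .
\]
So $|x^\top Dx'|\leq K|x^\top(E-E')x'|$, and $x^\top Dx'=0$ if $|\theta|,|\theta'|\leq\tau$. Summing squares over orthonormal eigenbases of $Y$ and $Y'$ yields
\[
\|D\|_\F^2\leq K^2\big(\|(E-E')F\|_\F^2+\|(E-E')F'\|_\F^2\big),
\]
and the first claim follows from \eqref{eq:FGC}.

Finally, $(I-FF^\top)D(I-F'F'^\top)=0$, so $D=FF^\top D+(I-FF^\top)DF'F'^\top$. The second claim therefore holds with $A_1=DFC^\top$ and $A_2=(I-FF^\top)DF'C'^\top$.
\end{proof}

\subsection{Proof for Lemma \ref{lem:key}}\label{app:key}

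Let $n_0=\lceil\delta^2/\rho\rceil$. Since $1\leq\ell/q=\eps^2/\rho\leq\delta^2/\rho$, we have
\begin{equation}\label{eq:n0}
\ell/q\leq n_0\leq2\delta^2/\rho\leq1/\rho\leq n .
\end{equation}
Call $x\in\mathbb{R}^N$ \emph{flat} if $\|x\|_2\leq1$ and $\|x\|_\infty\leq n_0^{-1/2}$. A unit vector becomes flat when its $n_0$ largest coordinates are set to zero. We treat the large coordinates by counting samples and the flat parts by concentration, in the spirit of the Kahn--Szemer\'edi argument (see \cite{FO05}).

\begin{lemma}\label{lem:heavy}
With high probability, $\|(H\circ Z)_{I,:}\|_2\lesssim\sqrt{n_0}\,\|Z\|_\row$ for all symmetrizations $Z$ and all sets $I$ of at most $n_0$ rows.
\end{lemma}
\begin{proof}
We have $H\circ Z=Z-W\circ Z$ and $\|Z_{I,:}\|_\F\leq\sqrt{n_0}\|Z\|_\row$. It remains to bound $A=(W\circ Z)_{I,:}$. Its rows and columns have Euclidean norm at most $q^{-1/2}\|Z\|_\row$. As $Z$ vanishes on the diagonal blocks, $W_{jk}=1/q$ at each nonzero entry of $A$. By Lemma~\ref{lem:std}(e) and \eqref{eq:n0}, a submatrix of $A$ indexed by $I'\times J$ thus has $\lesssim qn_0(|I'|+|J|)$ nonzero entries. So there is $d\lesssim qn_0$ such that every submatrix has a row or a column with at most $d$ nonzero entries.

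Removing such rows and columns one at a time splits the entries of $A$ as $A=A'+A''$, where $A'$ has at most $d$ nonzero entries per row and $A''$ has at most $d$ per column. By Cauchy--Schwarz in each row,
\[
\|A'y\|_2^2\leq d\sum_{j,k}A_{jk}^2y_k^2\leq(d/q)\|Z\|_\row^2\|y\|_2^2 .
\]
The same bound holds for $(A'')^\top$.
\end{proof}

\begin{lemma}\label{lem:two}
With high probability,
\[
\big|x^\top\big(H\circ(YY'^\top)\big)y\big|\lesssim\sqrt{\ell/q}\,(\|Y\|_\F+\|Y'\|_\F)
\]
for all flat $x,y$ and all matrices $Y,Y'$ whose rows have norm at most one.
\end{lemma}
\begin{proof}
Let $1\leq u\leq N$. Fix $\sigma\in\{0,\pm1\}^N$ with at most $u$ nonzero entries, and a flat vector $b$. The sum $\sigma^\top Hb$ has $V_0=2u/q$ and $R_0=2/(q\sqrt{n_0})$. For any fixed $C$, Bernstein's inequality and \eqref{eq:n0} give, with probability at least $1-2e^{-Cu\ell}$,
\[
|\sigma^\top Hb|\lesssim u\sqrt{\ell/q}+\frac{u\ell}{q\sqrt{n_0}}\lesssim u\sqrt{\ell/q}.
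\]
The flat vectors supported on a set $J$ form the unit ball of a norm. This ball has a $\frac12$-net, in that norm, of at most $5^{|J|}$ points, and the supremum of a linear functional over the ball is at most twice its largest absolute value on the net. Take a union bound over $u$, $\sigma$, the sets $J$ with $|J|\leq2u$, and the nets. By convexity in the first argument, with high probability,
\begin{equation}\label{eq:block}
|a^\top Hb|\lesssim u\|a\|_\infty\sqrt{\ell/q}\quad\text{whenever }|\Supp a|\leq u,\ |\Supp b|\leq2u,\text{ and $b$ is flat.}
\end{equation}

Now let $a,b$ be any flat vectors. Order the coordinates of $a$ by decreasing modulus, and for $h\geq0$ let $a^h$ keep those in positions $2^h,\dots,2^{h+1}-1$. Define $b^h$ likewise. Then
\[
a^\top Hb=\sum_h(a^h)^\top H\sum_{h'\leq h}b^{h'}+\sum_h(b^h)^\top H\sum_{h'<h}a^{h'} .
\]
We have $2^h\|a^h\|_\infty\leq2\|a^{h-1}\|_1$ for $h\geq1$, so $\sum_h2^h\|a^h\|_\infty\leq3\|a\|_1$, and similarly for $b$. Applying \eqref{eq:block} with $u=2^h$ gives
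\[
|a^\top Hb|\lesssim\sqrt{\ell/q}\,(\|a\|_1+\|b\|_1).
\]
By Grothendieck's inequality, the quantity in the lemma is at most twice the maximum of $a^\top Hb$ over all choices of signs in $a_j=\pm x_j\|Y_{j,:}\|_2$ and $b_k=\pm y_k\|Y'_{k,:}\|_2$. These vectors are flat, with $\|a\|_1\leq\|Y\|_\F$ and $\|b\|_1\leq\|Y'\|_\F$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $G$ be fixed, with $\|G\|_2\leq2$ and $\|G\|_{2,\infty}\leq2\sqrt\rho$. With high probability,
\[
\big\|\big(H\circ(xy^\top)\big)G\big\|_\F\lesssim\sqrt{\ell/(qn_0)}\qquad\text{for all flat }x,y .
\]
\end{lemma}
\begin{proof}
We may assume that $G$ has $N$ columns. For $y\in\mathbb{R}^N$ and $J\subseteq[N]$, put
\[
g_j(y)=\sum_kH_{jk}y_kG_{k,:}^\top,\qquad Q_j(J)=\sum_{k\in J}(H_{jk}^2+\mathbb{E}H_{jk}^2)G_{k,:}^\top G_{k,:} .
\]
The square of the quantity in the lemma is $\sum_jx_j^2\|g_j(y)\|_2^2$. The weights $n_0x_j^2$ lie in $[0,1]$ and sum to at most $n_0$. It therefore suffices to prove
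\begin{equation}\label{eq:goal}
\sum_{j\in I}\|g_j(y)\|_2^2\lesssim\ell/q\qquad\text{for all flat $y$ and all }|I|\leq n_0 .
\end{equation}
By splitting $I$ in two, we may assume that it lies in $\{1,\dots,n\}$ or in $\{n+1,\dots,N\}$. The rows of $H$ indexed by $I$ are then independent. Note that $H_{jk}^2+\mathbb{E}H_{jk}^2\leq2(1+W_{jk})/q$ by \eqref{eq:H}.

\smallskip
\noindent\textbf{$\bullet$ Sign vectors.} We use the self-normalization of \cite{BT08} and the method of mixtures, as in \cite{APS11}. For real $z$ we have $e^{z-z^2/2}\leq1+z+z^2/2$, because the derivative of $\log(1+z+z^2/2)-z+z^2/2$ has the sign of $z$. Hence a bounded centered random variable $z$ satisfies $\mathbb{E}\exp(z-\frac12z^2-\frac12\mathbb{E}z^2)\leq1$. Fix $\sigma\in\{0,\pm1\}^N$ with support $J$. By independence within row $j$,
\[
\mathbb{E}\exp\big(w^\top g_j(\sigma)-\tfrac12w^\top Q_j(J)w\big)\leq1\qquad\text{for all }w\in\mathbb{R}^N .
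\]
Let $\theta=1/(q\ell)$, and integrate over a centered Gaussian $w$ with covariance $\theta^{-1}I_N$. This gives
\[
\mathbb{E}\Big[\det\big(I_N+Q_j(J)/\theta\big)^{-1/2}e^{\phi_j(\sigma)/2}\Big]\leq1,\qquad
\phi_j(\sigma):=g_j(\sigma)^\top\big(\theta I_N+Q_j(J)\big)^{-1}g_j(\sigma).
\]
The determinant is at most $\exp(\tr Q_j(J)/\theta)$. Multiply over $j\in I$, apply Markov's inequality, and take a union bound. For each value of $|J|$ there are at most $2N^{n_0}(2N)^{|J|}$ pairs $(I,\sigma)$. So with high probability, for all $I$ and $\sigma$,
\[
\sum_{j\in I}\phi_j(\sigma)\lesssim\theta^{-1}\sum_{j\in I}\tr Q_j(J)+(n_0+|J|)\ell .
\]
By Lemma~\ref{lem:std}(e) and \eqref{eq:n0},
\[
\theta^{-1}\sum_{j\in I}\tr Q_j(J)\leq8\rho\ell\sum_{j\in I,k\in J}(1+W_{jk})\lesssim\rho\ell\,n_0(n_0+|J|)\leq(n_0+|J|)\ell .
\]
Therefore
\begin{equation}\label{eq:phi}
\sum_{j\in I}\phi_j(\sigma)\lesssim(n_0+|J|)\ell .
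\end{equation}

\noindent\textbf{$\bullet$ Flat vectors.} By Lemma~\ref{lem:std}(c), we may also assume that $\nu(G)\lesssim1$. Order the coordinates of a flat $y$ by decreasing modulus, and cut them into consecutive blocks $J_0,J_1,\dots$ with $|J_h|=2^hn_0$, the last one possibly shorter. There are $\lesssim\ell$ blocks. Let $\eta_h=\|y_{J_h}\|_\infty$. Then $n_0\eta_0^2\leq1$, and $2^hn_0\eta_h^2\leq2\|y_{J_{h-1}}\|_2^2$ for $h\geq1$. Hence $\sum_h2^hn_0\eta_h^2\leq3$.

The left side of \eqref{eq:goal} is convex in $y$. So it is enough to bound it at the vectors $\bar y=\sum_h\eta_h\sigma^h$, where $\sigma^h$ is a sign vector with support $J_h$. For a unit vector $w$, two applications of Cauchy--Schwarz give
\[
\big(w^\top g_j(\bar y)\big)^2\leq\Big(\sum_h\eta_h^2\phi_j(\sigma^h)\Big)\Big(\sum_hw^\top\big(\theta I_N+Q_j(J_h)\big)w\Big).
\]
Since the blocks are disjoint, the last factor is $\lesssim\ell\theta+\nu(G)^2/q\lesssim1/q$. Taking the supremum over $w$, summing over $j\in I$ and using \eqref{eq:phi}, we get
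\[
\sum_{j\in I}\|g_j(\bar y)\|_2^2\lesssim\frac1q\sum_h\eta_h^2\,2^hn_0\,\ell\lesssim\frac\ell q ,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:key}}]
We work on the events of Lemmas~\ref{lem:heavy} and~\ref{lem:two}, and that of Lemma~\ref{lem:one} for $G^\circ$. Split each of two unit test vectors into its $n_0$ largest coordinates and a flat remainder. As $H\circ Z$ is symmetric, Lemma~\ref{lem:heavy} bounds all terms that involve large coordinates by a constant times $\sqrt{n_0\rho}\,\vartheta\lesssim\delta\vartheta$.

It remains to bound $x^\top(H\circ Z)y$ for flat $x,y$. Write
\[
Z=A_2(G^\circ)^\top+G^\circ A_1^\top+(G-G^\circ)A_1^\top .
\]
The first two terms contribute
\[
\big\langle(H\circ(xy^\top))G^\circ,A_2\big\rangle+\big\langle(H\circ(yx^\top))G^\circ,A_1\big\rangle .
\]
By Lemma~\ref{lem:one} and $\sqrt{\ell/(qn_0)}\leq\eps/\delta$, this is $\lesssim(\eps/\delta)(\|A_1\|_\F+\|A_2\|_\F)$ in absolute value. For the third term, apply Lemma~\ref{lem:two} to $Y=(G-G^\circ)/(4\sqrt\rho)$ and $Y'=A_1/(\sqrt\rho\,\vartheta)$. Its contribution is at most a constant times
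\[
\rho\vartheta\sqrt{\ell/q}\,\Big(\frac{\|G-G^\circ\|_\F}{\sqrt\rho}+\frac{\|A_1\|_\F}{\sqrt\rho\,\vartheta}\Big)=\eps\big(\vartheta\|G-G^\circ\|_\F+\|A_1\|_\F\big).
\]
Adding the three estimates proves the lemma.
\end{proof}

\end{document}
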